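# Entanglement increases the capacity of the binary adder and Gaussian channels, and sharp forms of the non-signaling coding theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Fawzi and Fermé showed that non-signaling correlations shared by both senders and the receiver raise the sum capacity of the binary adder channel above 3/2. They asked whether quantum entanglement can do the same. We prove that it can, and that entanglement between the senders alone suffices. The same holds for the Gaussian multiple-access channel at all positive powers. For every finite multiple-access channel with an optimal product input of full support, entanglement increases the sum capacity if and only if non-signaling assistance does.

We also sharpen the non-signaling capacity theorem recently completed by Yao and Jafar. The adder channel has zero-error non-signaling codes with $(1-o(1))3^n$ message pairs, which is optimal, and we determine exactly how this sum rate can be split. For all finite channels we prove a one-shot comparison with the Fawzi–Fermé relaxation. It gives the exact strong converse exponent and the second-order asymptotics.

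## 1. Setting and results

Logarithms are to base 2, and $h$ is the binary entropy. A multiple-access channel (MAC) $W(y|x)$ has input $x=(x_1,\dots,x_K)\in\mathcal X=\prod_i\mathcal X_i$. Alphabets are finite, except for the Gaussian channel. For $S\subseteq[K]$ write $x_S=(x_i)_{i\in S}$. Rates add, $R_S=\sum_{i\in S}R_i$, and message sizes multiply, $M_S=\prod_{i\in S}M_i$. For a function $f$ on $\mathcal X$, $f(x_S)$ denotes its marginal.

A code is a conditional distribution $\mathsf B(x,\hat m|m,y)$, with $m,\hat m\in\prod_i[M_i]$. Its success probability is
$$M_{[K]}^{-1}\sum_{m,x,y}W(y|x)\,\mathsf B(x,m|m,y).$$

- The code is **non-signaling** (NS) if $\sum_{\hat m}\mathsf B$ does not depend on $y$ and each $\sum_{x_i}\mathsf B$ does not depend on $m_i$. Let $\sigma^{\rm NS}(W,M)$ be the best success probability of such a code.
- The code has **entangled senders** if each sender obtains $x_i$ by measuring its part of a shared finite-dimensional state, with a measurement depending on $m_i$. The receiver decodes from $y$ alone.

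The unassisted, entangled and NS capacity regions satisfy $\mathcal C\subseteq\mathcal C^{\rm E}\subseteq\mathcal C^{\rm NS}$. Their largest sum rates are $C_\Sigma$, $C^{\rm E}_\Sigma$ and $C^{\rm NS}_\Sigma$. The zero-error NS region is $\mathcal C_0^{\rm NS}$.

The **relaxed value** $\bar\sigma(W,M)$ is the maximum of $\sum_{x,y}W(y|x)r_y(x)$ over distributions $P$ on $\mathcal X$ and functions $r_y\ge0$ such that
$$M_S\,r_y(x_{S^c})\le P(x_{S^c})\qquad\text{for all }S\subseteq[K],\ x_{S^c},\ y.\tag{1}$$
For $K=2$ this is the relaxation of [1], rescaled.

The **binary adder channel** is $Y=X_1+X_2$ with $X_i\in\{0,1\}$. It has $C_\Sigma=3/2$.

### Best previous results

Put
$$\mathcal R(P)=\{R\ge0:\ R_S\le I_P(X_S;Y|X_{S^c})\text{ for all }S\}.$$

- Ahlswede and Liao showed that $\mathcal C$ is the closed convex hull of the sets $\mathcal R(P)$ over product distributions $P$. Each such set is achieved by i.i.d. random codebooks, and $C_\Sigma$ is the maximum of $I_P(X;Y)$ over product $P$. See [3, Ch. 4].
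- Fawzi and Fermé [1] showed, for $K=2$, that the relaxed capacity region has the same description with arbitrary $P$. This is an outer bound on $\mathcal C^{\rm NS}$. For the adder channel they found numerically a zero-error NS code of sum rate $\frac14\log72\approx1.5425$.
- Yao and Jafar [2] proved in August 2026 that this outer bound equals $\mathcal C^{\rm NS}$, for every $K$. In particular, the adder channel has $C_\Sigma^{\rm NS}=\log3$. Their theorem concerns first-order rates with vanishing error.
- Gains from entanglement were known for channels built from nonlocal games [4, 5] and for channels with state information at the senders [7]. General bounds for entangled senders are in [6].

The entanglement question for the adder channel is posed in the conclusion of [1]. To my knowledge it has remained open, as has the Gaussian case, and 1.5425 has remained the best zero-error rate.

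### New results

For a distribution $P$ on $\mathcal X$, let $|\psi_P\rangle=\sum_x\sqrt{P(x)}\,|x_1\rangle\cdots|x_K\rangle$, with one-party reduced states $\rho_i$. Define
$$\mathcal E(P)=\sum_iH(\rho_i),\qquad \tau(P)=\sum_iH(X_i)-H(X)\ge0,$$
where $H(\rho_i)$ is the von Neumann entropy.

**Theorem 1 (dependent inputs from entanglement).** For every MAC and every joint distribution $P$,
$$C_\Sigma^{\rm E}\ \ge\ I_P(X;Y)+\tau(P)-\mathcal E(P).\tag{2}$$
Moreover, $\mathcal C^{\rm E}$ contains every $R\ge0$ with $R_S\le I_P(X_S;Y|X_{S^c})-2\mathcal E(P)$ for all nonempty $S$.

**Theorem 2 (entanglement increases capacity).**

(a) The binary adder channel has $C_\Sigma^{\rm E}>1.5099$.

(b) Let $Y=X_1+X_2+Z$ with $Z\sim N(0,1)$, and impose power constraints $\Gamma_1,\Gamma_2>0$ on every transmitted word. Then
$$C_\Sigma^{\rm E}>\tfrac12\log(1+\Gamma_1+\Gamma_2)=C_\Sigma .$$

(c) Let $Q$ be a product distribution attaining $C_\Sigma$ for a finite MAC. If some $P$ with $\operatorname{supp}P\subseteq\operatorname{supp}Q$ has $I_P(X;Y)>C_\Sigma$, then $C^{\rm E}_\Sigma>C_\Sigma$. In particular, if $Q$ has full support,
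$$C_\Sigma^{\rm E}>C_\Sigma\iff C_\Sigma^{\rm NS}>C_\Sigma\iff\max_PI_P(X;Y)>C_\Sigma .$$

**Theorem 3 (optimal zero-error codes).** Let $W$ be the binary adder channel, and let $R^*=\frac13\log6\approx0.8617$.

(a) Fix $\eta\in(0,1)$ and $R<R^*$. For all large $n$, we have $\sigma^{\rm NS}(W^{\otimes n},M)=1$ whenever $2^{n/2}\le M_1,M_2\le2^{nR}$ and $M_1M_2\le(1-\eta)3^n$.

(b) Every zero-error NS code has $M_1M_2\le3^n$. If a sequence of such codes has $M_1M_2=3^{n-o(n)}$, then $M_1,M_2\le2^{nR^*+o(n)}$.

Thus the zero-error NS sum capacity is $\log3$, and
$$\mathcal C_0^{\rm NS}\cap\{R_1+R_2=\log3\}=\{R_1+R_2=\log3,\ \max(R_1,R_2)\le R^*\}.$$

The last theorem needs some notation. Let $W_{P,S}$ be the conditional law of $Y$ given $X_{S^c}$ when $X\sim P$. For a word $\mathbf x\in\mathcal X^n$ of type $P$, put
$$\Lambda_S(\mathbf x,\mathbf y)=\log\frac{W^{\otimes n}(\mathbf y|\mathbf x)}{W_{P,S}^{\otimes n}(\mathbf y|\mathbf x_{S^c})}.$$
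With $\mathbf Y\sim W^{\otimes n}(\cdot|\mathbf x)$, define
$$F_n(a)=\max_{\mathbf x}\Pr\big[\Lambda_S(\mathbf x,\mathbf Y)\ge\log M_S+a\ \text{ for all }S\ne\emptyset\big].$$
Define $\Phi_n(a)$ in the same way, replacing $(\Lambda_S)_S$ by a Gaussian vector with the same mean and covariance. Both moments are $n$ times a single-letter function of $P$.

**Theorem 4 (one-shot comparison).** Let $W$ be any $K$-sender MAC.

(a) For all message sizes $M$ and $L$,
$$\prod_{i=1}^K\Big(1+\frac{M_i-1}{L_i}\Big)^{-1}\bar\sigma(W,L)\ \le\ \sigma^{\rm NS}(W,M)\ \le\ \bar\sigma(W,M).$$

(b) For every $R\ge0$, with $M_i=\lceil2^{nR_i}\rceil$,
$$\lim_{n\to\infty}-\tfrac1n\log\sigma^{\rm NS}(W^{\otimes n},M)=\min_{Q_{XY}}\Big\{D(Q_{Y|X}\|W|Q_X)+\max_{S\subseteq[K]}\big(R_S-I_Q(X_S;Y|X_{S^c})\big)\Big\}.$$
The empty set contributes 0 to the maximum. The exponent is positive outside $\mathcal C^{\rm NS}$.

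(c) With $a_n=(K+|\mathcal X|)\log(n+1)$, for all $n$ and $M$,
$$F_n(a_n)-K/n\le\sigma^{\rm NS}(W^{\otimes n},M)\le F_n(-a_n)+2^K/n .$$
Consequently, uniformly in $M$,
$$\Phi_n(2n^{3/8})-O(n^{-1/8})\le\sigma^{\rm NS}(W^{\otimes n},M)\le\Phi_n(-2n^{3/8})+O(n^{-1/8}).$$

## 2. An explicit entangled code for the adder channel

We use concatenation, as in [1, §4.2]. Let $V_1,\dots,V_K$ be independent finite random variables. Sender $i$ measures its part of a shared state with a measurement chosen by $V_i$. It obtains a word $\mathbf X_i\in\mathcal X_i^n$ and transmits it. With a fresh state for every block, $V\mapsto\mathbf Y$ is an ordinary memoryless MAC. The Ahlswede–Liao theorem therefore gives
$$nC^{\rm E}_\Sigma\ge I(V;\mathbf Y),\qquad \{R\ge0:\ nR_S\le I(V_S;\mathbf Y|V_{S^c})\ \forall S\}\subseteq\mathcal C^{\rm E}.\tag{3}$$

The following elementary construction already answers the question of [1]. Its state is of the kind used for large Bell violations by Junge and Palazuelos and by Regev [8].

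Let $n=2^k-1$, and index the channel uses by the nonzero $j\in\mathbb F_2^k$. The senders share
$$\frac1{\sqrt2}|0\rangle|0\rangle+\frac1{\sqrt{2n}}\sum_{j\ne0}|j\rangle|j\rangle .$$
Let $V_i$ be uniform on $\{0,1\}^n$. Sender $i$ multiplies $|j\rangle$ by $(-1)^{V_{ij}}$ for $j\neq0$, applies the Hadamard transform, and measures. On obtaining $A_i\in\mathbb F_2^k$, it transmits $X_{ij}=V_{ij}\oplus(A_i\cdot j)$.

Put $T=\sum_{j\ne0}(-1)^{X_{1j}+X_{2j}}$. Given $V$, the outcome $(A_1,A_2)$ has amplitude $2^{-k}(1+T/\sqrt n)/\sqrt2$. For each of the $4^k$ outcomes, the map $V\mapsto\mathbf X$ is a bijection. Hence
$$\Pr[\mathbf X=\mathbf x]=4^{-n}\cdot\tfrac12\big(1+T(\mathbf x)/\sqrt n\big)^2 .$$
Under the uniform distribution, $T$ has second moment $n$ and vanishing odd moments. So here $\mathbb ET=\sqrt n$, and the expected number of positions with $Y_j=1$ is $(n-\sqrt n)/2$.

Given $\mathbf Y$, each such position has two possible input pairs, and every other position has one. Since $V$ is a function of $(\mathbf X,A_1,A_2)$,
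$$H(V|\mathbf Y)\le2k+\frac{n-\sqrt n}2,\qquad\text{so}\qquad I(V;\mathbf Y)\ge\frac32n+\frac{\sqrt n}2-2k .$$
Taking $k=13$ in (3) gives $C^{\rm E}_\Sigma>1.502$.

## 3. Proof of Theorem 1

The next lemma is a form of Winter's measurement compression [9]. It writes a measurement approximately as a mixture of measurements with few outcomes. We then let the index of the mixture carry the message.

**Lemma 5.** Fix $\delta>0$. For large $n$ there are independent finite random variables $V_i$, and local measurements on $\psi_P^{\otimes n}$ chosen by them, whose outcomes $\mathbf X_i\in\mathcal X_i^n$ satisfy:

1. the law of $\mathbf X$ is within $o(1)$ of $P^{\otimes n}$ in total variation;
2. $H(\mathbf X_i|V_i)\le n(H(\rho_i)+\delta)+o(n)$.

*Proof.* We use the matrix Chernoff bound [10, Theorem 1.1]. If $G_l$ are independent $d\times d$ matrices with $0\preceq G_l\preceq I$ and $\|\sum_l\mathbb EG_l\|=u$, then for $0\le\gamma\le1$,
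$$\Pr\Big[\big\|\textstyle\sum_lG_l\big\|\ge(1+\gamma)u\Big]\le d\,e^{-\gamma^2u/3}.$$

Fix a sender and drop the index $i$. Let $\Pi$ be a typical projector of $\rho^{\otimes n}$. It has rank $d\le2^{n(H(\rho)+\delta)}$, and $\operatorname{tr}\rho^{\otimes n}\Pi\to1$. For an input word $x$ of this sender, put
$$\mu(x)=\frac{\langle x|\Pi|x\rangle}{d},\qquad G_x=\frac{\Pi|x\rangle\langle x|\Pi}{\langle x|\Pi|x\rangle},$$
with $G_x=0$ if $\mu(x)=0$. Then $\mu$ is a distribution, each $G_x$ is a projector supported on the range of $\Pi$, and $\mathbb E_\mu G_x=\Pi/d$.

Let $V=(\xi_1,\dots,\xi_L)$ consist of $L=n^2d$ independent samples from $\mu$. Put $\lambda=(1+n^{-1/4})n^2+1$, and call $V$ *good* if $\sum_lG_{\xi_l}\preceq\lambda I$.

By the Chernoff bound, the full sum has norm at most $\lambda-1$ except with probability $\zeta=de^{-n^{3/2}/3}=o(1)$. The same then holds for the smaller sum over $l\ge2$, which is independent of $\xi_1$. Therefore $\Pr[V\text{ good}\mid\xi_1=x]\ge1-\zeta$ for every $x$ in the support of $\mu$.

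Define
$$E_{x|V}=\mathbf 1[V\text{ good}]\ \lambda^{-1}\,\#\{l:\xi_l=x\}\ G_x .$$
These operators sum to at most $I$. Add the remainder to one fixed outcome to obtain a measurement. For each $V$ it has at most $L+1$ possible outcomes, which proves claim 2.

Averaging over $V$ gives
$$\mathbb E\,E_{x|V}\succeq(1-\zeta)\frac L\lambda\,\mu(x)G_x=(1-o(1))\,\Pi|x\rangle\langle x|\Pi,$$
uniformly in $x$. Since the $V_i$ are independent,
$$\Pr[\mathbf X=\mathbf x]\ge(1-o(1))\,\big|\langle\mathbf x|\Pi_1\otimes\dots\otimes\Pi_K|\psi_P^{\otimes n}\rangle\big|^2.\tag{4}$$
Also,
$$\big\|(I-\Pi_1\otimes\dots\otimes\Pi_K)\psi_P^{\otimes n}\big\|^2\le\sum_i(1-\operatorname{tr}\rho_i^{\otimes n}\Pi_i)\to0 .$$
By Cauchy–Schwarz, the right side of (4) is within $o(1)$ of $P^{\otimes n}$ in $\ell_1$. It has mass $1-o(1)$, so the left side is within $o(1)$ of it. This proves claim 1. ∎

Now transmit these outcomes, and put $b=\sum_iH(\mathbf X_i|V_i)$. By claim 2,
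$$b\le n(\mathcal E(P)+K\delta)+o(n).$$
The alphabet of $(\mathbf X,\mathbf Y)$ has size $2^{O(n)}$. By claim 1 and continuity of entropy, every joint entropy of $\mathbf X_1,\dots,\mathbf X_K,\mathbf Y$ is within $o(n)$ of its i.i.d. value.

Data processing and independence of the $V_i$ give
$$n\tau(P)-o(n)\le D\Big(P_{\mathbf X}\Big\|\prod_iP_{\mathbf X_i}\Big)\le D\Big(P_{V\mathbf X}\Big\|\prod_iP_{V_i\mathbf X_i}\Big)=b-H(\mathbf X|V).$$
Since $V\to\mathbf X\to\mathbf Y$ is a Markov chain,
$$I(V;\mathbf Y)=I(\mathbf X;\mathbf Y)-I(\mathbf X;\mathbf Y|V)\ge I(\mathbf X;\mathbf Y)-H(\mathbf X|V)\ge nI_P(X;Y)+n\tau(P)-b-o(n).$$
Apply (3), and let $n\to\infty$ and then $\delta\to0$. This proves (2).

For the region, the same Markov chain gives
$$\begin{aligned}
I(V_S;\mathbf Y|V_{S^c})&=I(\mathbf X;\mathbf Y|V_{S^c})-I(\mathbf X;\mathbf Y|V)\\
&\ge I(\mathbf X_S;\mathbf Y|\mathbf X_{S^c},V_{S^c})-b\\
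&\ge I(\mathbf X_S;\mathbf Y|\mathbf X_{S^c})-I(\mathbf X_S;\mathbf X_{S^c},V_{S^c})-b .
\end{aligned}$$
Local measurements do not signal, so $\mathbf X_S$ is independent of $V_{S^c}$. The middle term therefore equals $I(\mathbf X_S;\mathbf X_{S^c}|V_{S^c})$, which is at most $b$.

If $R$ satisfies the hypothesis of the theorem, the rates $\max(R_i-3K\delta,0)$ thus satisfy the constraints in (3) for large $n$. Let $\delta\to0$. ∎

## 4. Proof of Theorem 2

Moving a distance $\theta$ away from a product distribution can gain order $\theta$ in mutual information, while $\mathcal E$ grows only like $\theta^2\log(1/\theta)$. Noorzad, Effros and Langberg [11] used a similar imbalance for senders helped by a low-rate cooperation link. Here the senders do not communicate.

**Part (a).** For $0<\epsilon<\frac12$, put $q=\frac12+\sqrt{\epsilon(1-\epsilon)}$. Let $P_\epsilon$ be the law of two uniform bits that agree with probability $q$. The reduced states of $\psi_{P_\epsilon}$ have eigenvalues $\frac12\pm\sqrt{q(1-q)}$, which are $1-\epsilon$ and $\epsilon$. Hence
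$$\mathcal E(P_\epsilon)=2h(\epsilon),\qquad\tau(P_\epsilon)=1-h(q).\tag{5}$$
For the adder channel, $I(X;Y)=h(q)+q$. So (2) gives
$$C^{\rm E}_\Sigma\ge\tfrac32+\sqrt{\epsilon(1-\epsilon)}-2h(\epsilon).$$
Take $\epsilon=2^{-11}$ and use $h(\epsilon)\le\epsilon\log(e/\epsilon)$. The gain over $3/2$ is at least $(\sqrt{2047}-22-2\log e)/2048>0.0099$.

**Part (b).** Put $\nu=1+\Gamma_1+\Gamma_2$. Let $X_i=s_i|G_i|$, where the signs $(s_1,s_2)$ have law $P_\epsilon$, and the $G_i\sim N(0,\Gamma_i)$ are independent of each other and of the signs. Then
$$\mathbb EY^2=\nu+\frac8\pi\sqrt{\Gamma_1\Gamma_2\,\epsilon(1-\epsilon)} .$$
Let $f$ be the density of $Y$. With independent signs the density would be $f_0=N(0,\nu)$, so data processing gives $D(f\|f_0)\le\tau(P_\epsilon)$. The differential entropy of $Y$ equals $-\int f\log f_0-D(f\|f_0)$. Therefore
$$I(X;Y)+\tau(P_\epsilon)-2h(\epsilon)\ge\tfrac12\log\nu+\frac{4\sqrt{\Gamma_1\Gamma_2}\,\log e}{\pi\nu}\sqrt{\epsilon(1-\epsilon)}-2h(\epsilon).\tag{6}$$
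For small $\epsilon$ the right side exceeds $\frac12\log\nu$. It remains to show that the left side is achievable.

Round each $|G_i|$ down to a finite grid containing 0, and quantize the output. Regard the pair (sign, rounded magnitude) as the input letter. This defines a finite MAC and an input distribution $P$ whose mean powers are strictly below $\Gamma_i$. The state $\psi_P$ is $\psi_{P_\epsilon}$ tensored with a product state, so $\mathcal E(P)$ and $\tau(P)$ are still given by (5).

As the grids are refined and extended, the transmitted values and the quantized output converge almost surely to $(X,Y)$. Mutual information is lower semicontinuous under weak convergence. So the lower limit of the right side of (2) is at least the left side of (6).

Finally we enforce the power constraint. Fix the grids. Averaged over the i.i.d. outer codebooks used in (3), the blocks of sender $i$ are i.i.d. By claim 1 of Lemma 5, their mean energy is below $n\Gamma_i$ for large $n$. By the law of large numbers, the whole word violates the constraint with vanishing probability. Each sender measures all its blocks first and sends the zero word if there is a violation. This adds only a vanishing error probability.

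**Part (c).** Let $P_\theta=(1-\theta)Q+\theta P$ and $\Delta=I_P(X;Y)-C_\Sigma>0$. By concavity, $I_{P_\theta}(X;Y)\ge C_\Sigma+\theta\Delta$.

Let $\chi=\sum_{x\in\operatorname{supp}Q}(P(x)-Q(x))^2/Q(x)$. The support condition gives
$$\|\psi_{P_\theta}-\psi_Q\|^2=\sum_x\big(\sqrt{P_\theta(x)}-\sqrt{Q(x)}\big)^2\le\chi\theta^2 .$$
The state $\psi_Q=\bigotimes_i\phi_i$ is a product. So each reduced state of $\psi_{P_\theta}$ satisfies
$$\langle\phi_i|\rho_i|\phi_i\rangle\ge|\langle\psi_Q|\psi_{P_\theta}\rangle|^2\ge1-\chi\theta^2 .$$
Its largest eigenvalue is thus at least $1-\chi\theta^2$, and $\mathcal E(P_\theta)=O(\theta^2\log(1/\theta))$. By (2),
$$C_\Sigma^{\rm E}\ge C_\Sigma+\theta\Delta-O(\theta^2\log(1/\theta)),$$
which exceeds $C_\Sigma$ for small $\theta$. The equivalences follow from $C_\Sigma^{\rm E}\le C_\Sigma^{\rm NS}\le\max_PI_P(X;Y)$, where the last inequality is the outer bound of [1, 2]. ∎

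## 5. Proof of Theorem 3

View a function of $x=(x_1,x_2)\in\{0,1\}^n\times\{0,1\}^n$ as a matrix with rows $x_1$ and columns $x_2$. Write $\operatorname{row}$ and $\operatorname{col}$ for its vectors of row and column sums, and $|\cdot|$ for its total mass. Let $d(x)$ be the Hamming distance between $x_1$ and $x_2$, and $d_J(x)$ their distance on a set $J$ of positions.

For $y\in\{0,1,2\}^n$, put $\mathcal F_y=\{x:x_1+x_2=y\}$, $J=\{j:y_j=1\}$ and $k=|J|$. The set $\mathcal F_y$ has $2^k$ entries, all with $d(x)=k$, and no two share a row or column. Call a column *active* if it meets $\mathcal F_y$. The active columns are the words equal to $y/2$ outside $J$.

By the linear program of [1, Proposition 3.1], a zero-error NS code exists if and only if there are a distribution $P$ and, for each $y$, nonnegative matrices $t,a,b$ with
$$t+a+b\le P,\qquad t=P\text{ on }\mathcal F_y,\tag{7}$$
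$$\operatorname{col}(t+a)=M_1\operatorname{col}(t),\qquad\operatorname{row}(t+b)=M_2\operatorname{row}(t),\tag{8}$$
$$M_2\operatorname{row}(t+a)=\operatorname{row}(P),\qquad M_1\operatorname{col}(t+b)=\operatorname{col}(P).\tag{9}$$
The variables of [1] are $(p,r,r^1,r^2)=M_1M_2\,(P,\ t,\ t+a,\ t+b)$. Note that (8) and (9) force $|t|=1/(M_1M_2)$.

### Part (a)

Fix $\delta\in(0,\frac1{10})$ with $R+3\delta<R^*$. All estimates below are uniform in $y$ and $M$. Define
$$P(x)=z^{-1}\,3^{-n}\,2^{-d(x)}\,\mathbf 1\big[d(x)\ge(\tfrac13-\delta)n\big].$$
The weights $3^{-n}2^{-d(x)}$ sum to 1, and under them $d\sim\mathrm{Bin}(n,\frac13)$. So the normalizer is $z=1-o(1)$. By symmetry, all row and column sums of $P$ equal $2^{-n}$.

Fix $y$ and put $t_0=P\,\mathbf 1_{\mathcal F_y}$. Then $|t_0|\le z^{-1}3^{-n}$.

**Step 1: satisfying (8).** If $k<(\frac13-\delta)n$, then $t_0=0$. In that case set $a_0=b_0=0$, so that (10) and (11) below are trivial.

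Otherwise, for each active column $x_2$, draw $x_1$ with independent coordinates. Outside $J$ they are uniform, and on $J$ each differs from $x_2$ with probability $\frac13$. The law of $x_1$ is
$$\kappa(x_1|x_2)=2^{-(n-k)}(2/3)^k\,2^{-d_J(x)},\qquad\text{and}\qquad\sum_{x_2\text{ active}}\kappa(x_1|x_2)=2^{-(n-k)} .$$
Let $\kappa'(\cdot|x_2)$ be this law conditioned on
$$x\notin\mathcal F_y,\qquad d(x)\ge(\tfrac13-\delta)n,\qquad d_{J^c}(x)\le\tfrac{n-k}2+\delta n .$$
The mean of $d(x)$ is at least $n/3$. By Hoeffding's inequality, the conditioning event has probability at least $1-2^{-n}-2e^{-2\delta^2n}$. Hence $\kappa'\le(1+o(1))\kappa$.

On active columns put
$$a_0(x)=(M_1-1)\,z^{-1}3^{-n}2^{-k}\,\kappa'(x_1|x_2),$$
and put $a_0=0$ elsewhere. Define $b_0$ in the same way with the senders exchanged. Then $(t_0,a_0,b_0)$ satisfies (8).

Wherever $a_0>0$ we have $P>0$, and for large $n$
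$$\frac{a_0(x)}{P(x)}\le2M_1\,2^{-n}(2/3)^k\,2^{d_{J^c}(x)}\le2M_1\,2^{-n/2+\delta n}\Big(\frac{\sqrt2}3\Big)^k\le2\cdot2^{n(R-R^*+3\delta)} .$$
The last step uses $k\ge(\frac13-\delta)n$ and $R^*=\frac12+\frac13\log(3/\sqrt2)$. The same bound holds for $b_0$, so
$$a_0+b_0\le o(1)\,P.\tag{10}$$

The sum formula for $\kappa$ gives
$$M_2\operatorname{row}(a_0)\le(1+o(1))M_1M_2\,3^{-n}2^{-n}\le(1-\eta+o(1))\,2^{-n}.$$
Also $M_2\operatorname{row}(t_0)\le z^{-1}M_2\,3^{-n}2^{-(1/3-\delta)n}=o(2^{-n})$, because $R+\delta<R^*<\log3-\frac23$. With the symmetric estimates, for large $n$,
$$\alpha:=2^{-n}-M_2\operatorname{row}(t_0+a_0)\ge0,\qquad\beta:=2^{-n}-M_1\operatorname{col}(t_0+b_0)\ge0.\tag{11}$$
These vectors have entries at most $2^{-n}$. By (8) they have the same total mass, $w=1-M_1M_2|t_0|\ge\eta/2$.

**Step 2: filling the deficits.** Let
$$\mathcal G=\{x\notin\mathcal F_y:\ 0.4n\le d(x)\le0.6n\}.$$
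Every row and every column has $(1-o(1))2^n$ entries in $\mathcal G$. We claim that there is a matrix $f$ supported on $\mathcal G$ with
$$\operatorname{row}(f)=\alpha,\qquad\operatorname{col}(f)=\beta,\qquad0\le f\le c:=8\eta^{-1}4^{-n}.$$
By the max-flow min-cut theorem, it suffices to check that for all sets $\mathcal A$ of rows and $\mathcal B$ of columns,
$$\alpha(\mathcal A)+\beta(\mathcal B)-w\le c\,|\mathcal G\cap(\mathcal A\times\mathcal B)| .$$
If the left side is positive, we may assume by symmetry that $\beta(\mathcal B)>w/2$. Then $|\mathcal B|\ge\eta2^n/4$. For large $n$, each row therefore has at least $\eta2^n/8$ entries of $\mathcal G$ in the columns $\mathcal B$. The right side is then at least $2^{-n}|\mathcal A|\ge\alpha(\mathcal A)$, which is at least the left side. This proves the claim.

**Step 3: the code.** Put
$$t=t_0+\frac f{M_1M_2},\qquad a=a_0+\frac{(M_1-1)f}{M_1M_2},\qquad b=b_0+\frac{(M_2-1)f}{M_1M_2}.$$
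Equations (8) still hold, and (9) holds by the definition of $\alpha$ and $\beta$.

On $\mathcal F_y$ we have $t=P$ and $a=b=0$. Off $\mathcal F_y$, the terms involving $f$ are supported on $\mathcal G$ and total at most $c(M_1^{-1}+M_2^{-1})=O(2^{-2.5n})$. On $\mathcal G$ we have $P\ge3^{-n}2^{-0.6n}\ge2^{-2.2n}$. Together with (10), this gives $t+a+b\le o(1)P$ off $\mathcal F_y$. So (7) holds for large $n$. ∎

### Part (b)

The $3^n$ sets $\mathcal F_y$ partition the inputs, and $P(\mathcal F_y)\le|t|=1/(M_1M_2)$. Hence $M_1M_2\le3^n$.

Now suppose $M_1M_2=3^{n-o(n)}$. The linear system (7)–(9) is invariant under permutations of positions. It is also invariant under the flip $(x_{1j},x_{2j},y_j)\mapsto(1-x_{1j},1-x_{2j},2-y_j)$ at any position. After averaging over these symmetries, we may assume $P(x)=p_{d(x)}$. Then
$$\operatorname{row}(P)=2^{-n},\qquad p_j\le\frac{2^{-j}}{M_1M_2}\quad\text{for all }j.\tag{12}$$

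Some $k$ satisfies $\binom nk2^np_k\ge1/(n+1)$. By (12), $\binom nk2^{n-k}3^{-n}\ge2^{-o(n)}$. The left side is the $\mathrm{Bin}(n,\frac13)$ probability of $k$, so $k=n/3+o(n)$. This probability is at most 1, so also $2^kp_k\ge3^{-n}/(n+1)$.

Fix $y$ with $|J|=k$, and let $\mathcal B$ be its set of active columns. Put $g=M_2(t+a)$. By (7) and (8), the mass of $g$ on the columns $\mathcal B$ is at least
$$M_1M_2\,2^kp_k\ge2^{-o(n)} .$$

Fix $\delta>0$. Let $\mathcal A$ be the set of rows that differ from $y/2$ in fewer than $(\frac12-\delta)(n-k)$ positions outside $J$. By (9) and Hoeffding's inequality,
$$g(\mathcal A\times\mathcal B)\le2^{-n}|\mathcal A|\le e^{-2\delta^2(n-k)},$$
which is exponentially small. Hence, by (7) and (12),
$$2^{-o(n)}\le g(\mathcal A^c\times\mathcal B)\le\frac1{M_1}\sum_{x\in\mathcal A^c\times\mathcal B}2^{-d(x)}\le\frac{3^k\,2^{(1/2+\delta)(n-k)}}{M_1}.$$
Here the positions in $J$ contribute the factor $3^k$. Outside $J$ there are at most $2^{n-k}$ choices, each of weight at most $2^{-(1/2-\delta)(n-k)}$.

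Thus $\frac1n\log M_1\le\frac13\log3+\frac13+\frac23\delta+o(1)$. Letting $\delta\to0$ gives the bound $R^*$, and the same holds for $M_2$.

The description of the face of $\mathcal C_0^{\rm NS}$ follows. Each claimed point has both rates above $\frac12$, so it is a limit of rates covered by (a). Conversely, each point of the face is the limiting rate of a sequence of zero-error codes with $n\to\infty$, and (b) applies. ∎

**Corollary 6.** At zero error, the Fawzi–Fermé relaxation is not asymptotically tight, even for the adder channel.

*Proof.* Let $k=\lfloor n/3\rfloor$. Take $P$ uniform on $\{d(x)=k\}$ and $r_y=P\,\mathbf 1_{\mathcal F_y}$. This has value 1, and it satisfies (1) whenever $M_1,M_2\le\binom nk$ and $M_1M_2\le\binom nk2^{n-k}$. So the relaxed zero-error region contains $(h(\frac13),\frac23)$. This point has sum $\log3$, and $h(\frac13)\approx0.918>R^*$. By Theorem 3 it is not in $\mathcal C_0^{\rm NS}$. ∎

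## 6. Proof of Theorem 4

### Part (a)

Given an NS code, put
$$P(x)=M_{[K]}^{-1}\sum_{m,\hat m}\mathsf B(x,\hat m|m,y),\qquad r_y(x)=M_{[K]}^{-1}\sum_m\mathsf B(x,m|m,y).$$
The marginal $\mathsf B(x_{S^c},\hat m|m,y)$ does not depend on $m_S$. Therefore
$$M_S\,r_y(x_{S^c})=M_{[K]}^{-1}\sum_{m,\hat m:\ \hat m_{S^c}=m_{S^c}}\mathsf B(x_{S^c},\hat m|m,y)\le P(x_{S^c}).$$
This proves the upper bound, which for $K=2$ is in [1].

For the lower bound we first meet the senders' constraints, and then pad to meet the receiver's. Yao and Jafar [2] use this two-step outline asymptotically, and a related comparison for games underlies [12].

Let $(P,r)$ be feasible for $\bar\sigma(W,L)$, and fix letters $o_i\in\mathcal X_i$. With $S=\{i:\hat m_i\ne m_i\}$, define
$$\mathsf B_0(x,\hat m|m,y)=\mathbf 1[x_S=o_S]\ r_y(x_{S^c}).$$
Summing over $x_i$ gives $\mathbf 1[x_{S\setminus i}=o_{S\setminus i}]\,r_y(x_{S^c\setminus i})$, whether or not $i\in S$. This does not depend on $m_i$.

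Put $\eta_i=(M_i-1)/L_i$. Summing $\mathsf B_0$ over $\hat m$ gives
$$g_y(x)=\sum_S\Big(\prod_{i\in S}(M_i-1)\Big)\mathbf 1[x_S=o_S]\,r_y(x_{S^c}).$$
By (1) with sizes $L$, this is at most
$$g(x)=\sum_S\Big(\prod_{i\in S}\eta_i\Big)\mathbf 1[x_S=o_S]\,P(x_{S^c}).$$
The function $g$ has total mass $\omega=\prod_i(1+\eta_i)$. Define
$$\mathsf B(x,\hat m|m,y)=\frac1\omega\Big(\mathsf B_0(x,\hat m|m,y)+\frac{g(x)-g_y(x)}{M_{[K]}}\Big).$$
The added term is nonnegative and independent of $m$. Moreover, $\sum_{\hat m}\mathsf B=g(x)/\omega$ is a distribution that does not depend on $y$. So $\mathsf B$ is an NS code, and its success probability is at least $\omega^{-1}\sum_{x,y}W(y|x)r_y(x)$. ∎

### Part (b)

Taking $L=M$ in (a) shows that $\sigma^{\rm NS}$ and $\bar\sigma$ differ by a factor of at most $2^K$. It suffices to evaluate the exponent of $\bar\sigma$. We use the standard type estimates [13], as in the point-to-point theorem of Dueck and Körner. Put $N=(n+1)^{|\mathcal X|}$, and for a joint type $Q$ abbreviate $D=D(Q_{Y|X}\|W|Q_X)$ and $I_S=I_Q(X_S;Y|X_{S^c})$.

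On the type class $T_Q$ we have $W^{\otimes n}(\mathbf y|\mathbf x)=2^{-n(D+H_Q(Y|X))}$. For each $\mathbf x_{S^c}$, at most $2^{nH_Q(Y|X_{S^c})}$ words $\mathbf y$ occur with it in $T_Q$. So (1) gives
$$\sum_{(\mathbf x,\mathbf y)\in T_Q}W^{\otimes n}(\mathbf y|\mathbf x)\,r_{\mathbf y}(\mathbf x)\le2^{-n(D+R_S-I_S)}\qquad\text{for every }S.$$
There are polynomially many types, so the exponent is at least the stated minimum.

Conversely, let $U$ be uniform on $T_{Q_X}$, and put $r_{\mathbf y}(\mathbf x)=\lambda\,U(\mathbf x)\,\mathbf 1[(\mathbf x,\mathbf y)\in T_Q]$. Counting conditional type classes gives
$$r_{\mathbf y}(\mathbf x_{S^c})\le\lambda N\,2^{-nI_S}\,U(\mathbf x_{S^c}).$$
Since $M_S\le2^K2^{nR_S}$, the pair $(U,r)$ is feasible for
$$\lambda=2^{-K}N^{-1}2^{-n\max_S(R_S-I_S)} .$$
Its value is at least $\lambda(n+1)^{-|\mathcal X||\mathcal Y|}2^{-nD}$.

The expression being minimized is continuous on the compact set of $Q$ supported on $\{W>0\}$, and it is infinite elsewhere. Approximating a minimizer by types in this set proves the formula.

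If the minimum is zero, a minimizer has $D=0$ and $R\in\mathcal R(Q_X)$. Then $R\in\mathcal C^{\rm NS}$ by [2]. ∎

### Part (c)

We use likelihood-ratio tests, in the spirit of Matthews [14].

*Lower bound.* Fix a type $P$, let $U$ be uniform on its type class, and put $L_i=nM_i$. Let $r_{\mathbf y}(\mathbf x)=U(\mathbf x)$ if $\mathbf x$ has type $P$, $W^{\otimes n}(\mathbf y|\mathbf x)>0$, and $\Lambda_S(\mathbf x,\mathbf y)\ge\log(NL_S)$ for all $S\ne\emptyset$. Let $r_{\mathbf y}(\mathbf x)=0$ otherwise.

The type estimate $U(\mathbf x_S|\mathbf x_{S^c})\le N\,P^{\otimes n}(\mathbf x_S|\mathbf x_{S^c})$ gives, for $S\ne\emptyset$ and whenever the left side is nonzero,
$$r_{\mathbf y}(\mathbf x_{S^c})\le U(\mathbf x_{S^c})\sum_{\mathbf x_S}N\,P^{\otimes n}(\mathbf x_S|\mathbf x_{S^c})\,\frac{W^{\otimes n}(\mathbf y|\mathbf x)}{NL_S\,W_{P,S}^{\otimes n}(\mathbf y|\mathbf x_{S^c})}=\frac{U(\mathbf x_{S^c})}{L_S}.$$
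So $(U,r)$ is feasible. Since $\log(NL_S)\le\log M_S+a_n$, maximizing over $P$ gives $\bar\sigma(W^{\otimes n},L)\ge F_n(a_n)$. Now apply (a), using $(1+1/n)^{-K}\ge1-K/n$.

*Upper bound.* Let $(P',r)$ be feasible for $\bar\sigma(W^{\otimes n},M)$. Because $r_{\mathbf y}\le P'$, the pairs $(\mathbf x,\mathbf y)$ with $\Lambda_S\ge\log M_S-a_n$ for all $S\ne\emptyset$ contribute at most $F_n(-a_n)$.

By (1), the pairs in which $\mathbf x$ has a given type $P$ and the inequality fails for a given $S$ contribute at most
$$2^{-a_n}M_S\sum_{\mathbf x,\mathbf y}W_{P,S}^{\otimes n}(\mathbf y|\mathbf x_{S^c})\,r_{\mathbf y}(\mathbf x)\le2^{-a_n}.$$
There are at most $2^KN$ choices of $(P,S)$, and $2^KN2^{-a_n}\le2^K/n$.

*Gaussian form.* The vector $(\Lambda_S)_S$ is a sum of $n$ independent vectors. The function $u|\log u|^3$ is bounded on $[0,1]$, so their third absolute moments sum to $O(n)$, uniformly in the type.

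Between the indicators of two orthants whose thresholds differ by $\Delta$ in every coordinate, there is a smooth function with third derivatives $O(\Delta^{-3})$. Replace the summands one at a time by Gaussians with the same mean and covariance, as in Lindeberg's method. By Taylor's theorem, the expectation of the smooth function changes by $O(n\Delta^{-3})$ in total. Take $\Delta=n^{3/8}$, and note that $a_n\le\Delta$ for large $n$. ∎

## 7. What remains open

We have not determined the entangled sum capacity of the adder channel, which lies between $1.5099$ and $\log3$. Theorem 3 determines the face of maximal sum rate of its zero-error NS region, but not the rest of the boundary.

## References

1. O. Fawzi and P. Fermé, Multiple-access channel coding with non-signaling correlations, arXiv:2206.10968; *IEEE Trans. Inf. Theory* 70 (2024).
2. Y. Yao and S. A. Jafar, The capacity region of the multiple access channel with non-signaling assistance, arXiv:2608.13860 (2026).
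3. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
4. F. Leditzky, M. A. Alhejji, J. Levin and G. Smith, Playing games with multiple access channels, *Nature Communications* 11 (2020).
5. A. Seshadri, F. Leditzky, V. Siddhu and G. Smith, On the separation of correlation-assisted sum capacities of multiple access channels, *IEEE Trans. Inf. Theory* 69 (2023).
6. U. Pereg, C. Deppe and H. Boche, The multiple-access channel with entangled transmitters, *IEEE Trans. Inf. Theory* 71 (2025).
7. Y. Yao and S. A. Jafar, Unlocking exponential and unbounded robust gains in Shannon capacity of classical multiple access channels with causal CSIT via quantum entanglement assistance, arXiv:2606.05412 (2026).
8. M. Junge and C. Palazuelos, Large violation of Bell inequalities with low entanglement, *Commun. Math. Phys.* 306 (2011); O. Regev, Bell violations through independent bases games, *Quantum Inf. Comput.* 12 (2012).
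9. A. Winter, "Extrinsic" and "intrinsic" data in quantum measurements: asymptotic convex decomposition of positive operator valued measures, *Commun. Math. Phys.* 244 (2004).
10. J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
11. P. Noorzad, M. Effros and M. Langberg, The unbounded benefit of encoder cooperation for the k-user MAC, *IEEE Trans. Inf. Theory* 64 (2018).
12. J. Holmgren and L. Yang, The parallel repetition of non-signaling games: counterexamples and dichotomy, STOC 2019.
13. I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.
14. W. Matthews, A linear program for the finite block length converse of Polyanskiy–Poor–Verdú via nonsignaling codes, *IEEE Trans. Inf. Theory* 58 (2012).
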